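\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ind}{\mathbb I}
\newcommand{\dd}{\textnormal d}
\newcommand{\ii}{\textnormal i}
\newcommand{\ee}{\textnormal e}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\xsup}{\overline X}
\newcommand{\xinf}{\underline X}
\newcommand{\pick}{\mathcal P}
\newcommand{\ex}{\mathcal E}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\DCM}{\mathcal{DCM}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{\textbf{Meromorphic L\'evy processes and averaging over the killing rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
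\maketitle

\begin{abstract}
Kuznetsov, Kyprianou and Pardo characterized meromorphic L\'evy processes by six equivalent conditions, and expressed their Wiener-Hopf factors as products over the roots and poles of $q-\psi$, where $\psi$ is the Laplace exponent. The existing proofs first factorize $q-\psi$ by means of a representation theorem from function theory, and then identify the factors probabilistically.

We give a short proof in which both steps are replaced by the substitution $r=\psi(s)$ in Spitzer's formula, written as an integral over the killing rate $r$. The Wiener-Hopf factors are computed directly, and the factorization of $q-\psi$ follows by multiplying them. The only other substantial step is one residue calculation, which is given in full. The same substitution yields the bivariate ladder exponent for the whole class.

\bigskip
\noindent{\it Keywords:} L\'evy processes, Wiener-Hopf factorization, Spitzer's formula, spectral averaging.

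\medskip
\noindent{\it AMS 2020 subject classifications: 60G51, 30D30.}
\end{abstract}

\section{Introduction}

Explicit solutions of first passage problems for a L\'evy process usually begin with the law of its supremum at an independent exponential time. This law is seldom available when the process jumps in both directions. An important exception is the meromorphic class of Kuznetsov, Kyprianou and Pardo \cite{KKP}, which contains the $\beta$-processes of \cite{Kuz-beta} and the $\theta$-processes of \cite{Kuz-theta}. The exit identities of \cite{KKP} rest on Theorem 1 of that paper, which gives six equivalent descriptions of the class, and on the accompanying product formula for the Wiener-Hopf factors.

The proof in \cite{KKP} draws on the work of Rogers \cite{Rogers} and on Theorem 1 of Kuznetsov \cite{Kuz-theta}. It uses two theorems on meromorphic self-maps of the upper half-plane, namely Chebotarev's partial fraction expansion \cite{Chebotarev} and Krein's product representation \cite[p.~220]{Levin}. The products are then recognized as Wiener-Hopf factors through the infinite divisibility of mixtures of exponential laws and the uniqueness of the factorization. The shortest alternative known to us is to specialize Kwa\'snicki's treatment \cite{Kw1,Kw2} of Rogers' theorem, which covers all processes with completely monotone jumps. It uses Herglotz's theorem, an exponential representation obtained from the Poisson integral of the argument of the exponent, and formulas of Baxter-Donsker type. On both routes an analytic factorization is constructed first and identified afterwards.

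In this paper we calculate the factors directly, by using all killing rates at once. Let $\psi$ be the Laplace exponent of $X$ and let $\ee(r)$ be an independent exponential time of rate $r$. Partial fractions show that the positive part of $X_{\ee(r)}$ is a mixture of exponential laws, in which each root $s>0$ of $\psi(s)=r$ has weight $r/(s\psi'(s))$. Spitzer's formula integrates these laws against $\dd r/r$. Since $1/\psi'(s)$ is the Jacobian of the substitution $r=\psi(s)$, we obtain
\[
\ln\EE\big[e^{z\xsup_{\ee(q)}}\big]=\int_{\{s>0:\ \psi(s)>q\}}\Big(\frac1{s-z}-\frac1s\Big)\dd s,\qquad z<0.
\]
The domain of integration is a union of intervals, each running from a root to a pole, and so this is the product formula. We need no product or exponential representation theorem, no infinite divisibility of mixtures, and no argument to identify the factors. Chebotarev's expansion is still needed, as it is essentially one of the implications to be proved, and we derive it from a single contour integral.

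Several ingredients are borrowed. The substitution is an instance of the spectral averaging formula of Birman and Solomyak \cite{BS}; see \cite{Simon,GM} for its relation to exponential representations. We are not aware of an earlier application of it to the present theorem. The use of $\psi(z)/z$ goes back to \cite{Rogers}. Passing between $\psi$ and the law of $X_{\ee(r)}$ by taking reciprocals is an idea of \cite{KKP}, where the weights above are also found, after the factorization has been established. Our contour integral uses the kernel of Carleman's formula, together with the inequality $|\sin n\theta|\le n\sin\theta$ familiar from the theory of typically real functions. Lemma \ref{lem_product} is the elementary half of Krein's theorem, with its classical proof.

\bigskip

Section \ref{sec_mero} contains the characterization theorem, its proof, and the resulting formulas for the distribution of the extrema. In Section \ref{sec_ladder} we apply the same substitution to the ladder process.

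\section{Meromorphic L\'evy processes}\label{sec_mero}

Let $X$ be a real L\'evy process started at zero, which is not a deterministic drift. For $z\in\ii\RR$ we have $\EE[e^{zX_t}]=e^{t\psi(z)}$, where
\begin{equation}\label{LK}
\psi(z)=\frac12\sigma^2z^2+\mu z+\int_\RR\big(e^{zx}-1-z\sin x\big)\Pi(\dd x).
\end{equation}
The choice of $\sin x$ as the cutoff affects only $\mu$. For $x>0$ put $\bar\Pi^+(x)=\Pi((x,\infty))$ and $\bar\Pi^-(x)=\Pi((-\infty,-x))$. A function given on $\ii\RR\setminus\{0\}$ is called meromorphic if it has a meromorphic extension to $\CC$, which we denote by the same symbol. It is real meromorphic if, in addition, $f(\bar z)=\overline{f(z)}$.

We write $\xsup$ and $\xinf$ for the running supremum and infimum. From fluctuation theory we take two facts, valid for every L\'evy process and every $q>0$; see \cite[Theorems 45.2 and 45.7]{Sato}. First, $X_{\ee(q)}$ is distributed as the sum of independent copies of $\xsup_{\ee(q)}$ and $\xinf_{\ee(q)}$. Second, for $z<0$ we have Spitzer's formula
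\begin{equation}\label{Spitzer}
\ln\EE\big[e^{z\xsup_{\ee(q)}}\big]
=\int_0^\infty\EE\big[e^{zX_t}-1;X_t>0\big]e^{-qt}\frac{\dd t}t
=\int_q^\infty\EE\big[e^{zX_{\ee(r)}}-1;X_{\ee(r)}>0\big]\frac{\dd r}r.
\end{equation}
The second equality is Tonelli's theorem applied to $e^{-qt}/t=\int_q^\infty e^{-rt}\dd r$.

Let $\CM$ be the class of completely monotone functions on $(0,\infty)$. By Bernstein's theorem these are the Laplace transforms of positive measures on $[0,\infty)$. Let $\DCM$ be the subclass of sums $\sum_n a_ne^{-b_nx}$, where $a_n>0$ and the exponents $b_n>0$ are distinct and have no finite accumulation point. We allow finite and empty sums; see Remark \ref{rem_infinite}.

\begin{definition}
The process $X$ is \emph{meromorphic} if $\bar\Pi^+,\bar\Pi^-\in\DCM$.
\end{definition}

By an \emph{interlacing sequence} we mean a sequence of pairs $(\zeta_n,\rho_n)$ with
\[
0<\zeta_1<\rho_1<\zeta_2<\rho_2<\dots,
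\]
which either tends to infinity or is finite, possibly empty. In the finite case the last $\rho_n$ may be $+\infty$, and then $z/\rho_n=0$. To such a sequence we attach the product
\begin{equation}\label{def_Phi}
\Phi(z)=\prod_n\frac{1-z/\rho_n}{1-z/\zeta_n}.
\end{equation}
The product attached to a second sequence $(\hat\zeta_n,\hat\rho_n)$ is denoted by $\hat\Phi$.

\begin{theorem}[Kuznetsov, Kyprianou and Pardo]\label{thm_main}
The six statements below are equivalent. In \textnormal{(iii)}, \textnormal{(iv)} and \textnormal{(v)} it makes no difference whether one asks for some $q>0$ or for all $q>0$.
\begin{itemize}
\item[(i)] $X$ is meromorphic.
\item[(ii)] $\bar\Pi^+,\bar\Pi^-\in\CM$ and $\psi$ is meromorphic.
\item[(iii)] The tails $\PP(\xsup_{\ee(q)}>x)$ and $\PP(-\xinf_{\ee(q)}>x)$, $x>0$, are in $\DCM$.
\item[(iv)] The tails $\PP(X_{\ee(q)}>x)$ and $\PP(-X_{\ee(q)}>x)$, $x>0$, are in $\DCM$.
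\item[(v)] There are two interlacing sequences such that
\begin{equation}\label{factorization}
q-\psi(z)=q\prod_n\frac{1-z/\zeta_n}{1-z/\rho_n}\prod_n\frac{1+z/\hat\zeta_n}{1+z/\hat\rho_n},\qquad z\in\CC.
\end{equation}
Thus $\zeta_n,-\hat\zeta_n$ are all the roots of $q-\psi$, and the finite $\rho_n,-\hat\rho_n$ are all its poles.
\item[(vi)] $\psi$ is real meromorphic and $\im(\psi(z)/z)>0$ whenever $\im z>0$.
\end{itemize}
When they hold, the exponents in \textnormal{(i)} are the finite $\rho_n,\hat\rho_n$, the exponents in \textnormal{(iii)} and \textnormal{(iv)} are the $\zeta_n,\hat\zeta_n$, and the Wiener-Hopf factors are
\begin{equation}\label{WH}
\EE\big[e^{z\xsup_{\ee(q)}}\big]=\Phi(z),\qquad \EE\big[e^{-z\xinf_{\ee(q)}}\big]=\hat\Phi(z),\qquad \re z\le0.
\end{equation}
\end{theorem}

\begin{remark}\label{rem_infinite}
In \cite{KKP} all sums and products are required to be infinite, and the finite case is treated in a remark. With that convention, (ii) and (vi) must be understood to say also that $\psi$ has infinitely many poles on each half-line, since otherwise Brownian motion would satisfy them. Theorem \ref{thm_main} contains this version too. Indeed, by its last sentence and the interlacing, the sums and products in (i), (iii), (iv) and (v) belonging to a given half-line are infinite precisely when $\psi$ has infinitely many poles there.
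\end{remark}

We prepare for the proof with three lemmas. Let $\pick$ be the class of real meromorphic functions $F$ such that $\im F\ge0$ in the upper half-plane, away from the poles. This class is closed under addition, and under $F\mapsto-1/F$ for $F\not\equiv0$.

\begin{lemma}[Chebotarev]\label{lem_fractions}
Let $F\in\pick$. Every pole $p$ of $F$ is real and simple, with residue $-m_p<0$. Moreover $\sum_{p\ne0}m_pp^{-2}<\infty$, and for some $b\in\RR$ and $c\ge0$,
\begin{equation}\label{fractions}
F(z)=-\frac{m_0}z+b+cz+\sum_{p\ne0}\frac{m_pz}{p(p-z)},
\end{equation}
where $m_0=0$ if zero is not a pole.
\end{lemma}

\begin{proof}
At a pole of order $k$ we have $F(p+\epsilon e^{\ii\theta})\sim C\epsilon^{-k}e^{-\ii k\theta}$ as $\epsilon\downarrow0$. This is incompatible with $\im F\ge0$ if $\im p>0$, so by symmetry $p$ and $C$ are real. Then $-C\sin k\theta\ge0$ on $(0,\pi)$, which forces $k=1$ and $C<0$.

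Write $F(z)=-m_0/z+\sum_{n\ge0}c_nz^n$ near zero. Let $n\ge1$, and let $R>0$ be such that $\pm R$ are not poles. At $z=Re^{\ii\theta}$ we have $z^{-n}-z^nR^{-2n}=-2\ii R^{-n}\sin n\theta$. Since $F(\bar z)=\overline{F(z)}$,
\[
I_n(R):=\frac1{2\pi\ii}\oint_{|z|=R}F(z)\Big(\frac1{z^n}-\frac{z^n}{R^{2n}}\Big)\frac{\dd z}z
=\frac2{\pi R^n}\int_0^\pi\im F(Re^{\ii\theta})\sin n\theta\,\dd\theta .
\]
The residue theorem gives
\begin{equation}\label{Carleman}
I_n(R)+\sum_{0<|p|<R}\frac{m_p}{p^{n+1}}\Big(1-\frac{p^{2n}}{R^{2n}}\Big)=c_n+\ind_{\{n=1\}}\frac{m_0}{R^2}.
\end{equation}
Let $R\to\infty$. For $n=1$ every term on the left is non-negative, so $I_1(R)$ stays bounded and $c:=c_1-\sum_{p\ne0}m_pp^{-2}\ge0$. For $n\ge2$ the inequality $|\sin n\theta|\le n\sin\theta$ gives $|I_n(R)|\le nR^{1-n}I_1(R)\to0$, so $c_n=\sum_{p\ne0}m_pp^{-n-1}$ by dominated convergence. Hence, with $b=c_0$, the two sides of (\ref{fractions}) are meromorphic functions with the same Laurent series at zero.
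\end{proof}

For real $s\ne0$ let $\ex_s$ be the law of $\ee(1)/s$. It is an exponential law of rate $|s|$, on the half-line containing $s$, and
\begin{equation}\label{exp_transform}
\int_\RR e^{zx}\ex_s(\dd x)=\frac s{s-z},\qquad s\re z\le0.
\end{equation}

\begin{lemma}\label{lem_tails}
Let $Y$ be a real random variable and $\phi(z)=\EE[e^{zY}]$, $z\in\ii\RR$. Both tails of $Y$ are in $\DCM$ if and only if $z\phi(z)\in\pick$. In that case the law of $Y$ is $\alpha_0\delta_0+\sum_p\alpha_p\ex_p$, where $p$ runs over the poles of $\phi$ and $\alpha_p=-p^{-1}\operatorname{Res}(\phi;p)>0$.
\end{lemma}

\begin{proof}
The condition on the tails says that the law of $Y$ is $\alpha_0\delta_0+\sum_p\alpha_p\ex_p$, where the $p$ have no finite accumulation point, $\alpha_0\ge0$, and the $\alpha_p>0$ are summable. By the uniqueness of Fourier transforms, this is the same as
\[
z\phi(z)=\alpha_0z+\sum_p\alpha_p\frac{pz}{p-z}.
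\]
Such a function is in $\pick$, because $pz/(p-z)=p^2/(p-z)-p$. Conversely, if $z\phi(z)\in\pick$, then Lemma \ref{lem_fractions} gives this form with $\alpha_0=c$ and $\alpha_p=m_pp^{-2}$. Here $m_0=b=0$, since $z\phi(z)\to0$ as $z\to0$ along $\ii\RR$.
\end{proof}

\begin{lemma}\label{lem_product}
The product (\ref{def_Phi}) converges to a real meromorphic function, whose zeros and poles are those of its factors. With $A=\bigcup_n(\zeta_n,\rho_n)$,
\begin{equation}\label{Phi_integral}
\Phi(z)=\exp\int_A\frac{z\,\dd s}{s(s-z)},\qquad z\notin[0,\infty).
\end{equation}
For any two interlacing sequences, $z\Phi(z)\hat\Phi(-z)\in\pick$.
\end{lemma}

\begin{proof}
The integrand equals $1/(s-z)-1/s$, so the $n$-th factor is the exponential of its integral over $(\zeta_n,\rho_n)$. The integrand is also $O(s^{-2})$ as $s\to\infty$, locally uniformly in $z$. This proves the first two assertions. For $\im z>0$ the imaginary part of the exponent in (\ref{Phi_integral}) satisfies
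\[
0\le\int_A\frac{\im z}{|s-z|^2}\dd s\le\int_0^\infty\frac{\im z}{|s-z|^2}\dd s=\pi-\arg z.
\]
For $\hat\Phi(-z)$ it lies in $[-\arg z,0]$, by the same calculation. So $z\Phi(z)\hat\Phi(-z)$ has an argument in $[0,\pi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $\phi_q(z)=\EE[e^{zX_{\ee(q)}}]=q/(q-\psi(z))$. By Lemma \ref{lem_tails} and the closure of $\pick$ under $F\mapsto-1/F$, for each fixed $q>0$,
\begin{equation}\label{criterion}
\textnormal{(iv)}\quad\Longleftrightarrow\quad z\phi_q(z)\in\pick\quad\Longleftrightarrow\quad(\psi(z)-q)/z\in\pick .
\end{equation}

\noindent{\it (i)$\Rightarrow$(ii)$\Rightarrow$(vi)} If $\bar\Pi^\pm\in\CM$, then, as the tails vanish at infinity, $\Pi=\int\ex_s\,m(\dd s)$ for a positive measure $m$ on $\RR\setminus\{0\}$. By (\ref{exp_transform}) we have $\int(1+s^2)^{-1}m(\dd s)=\int(1-\cos x)\Pi(\dd x)<\infty$, and (\ref{LK}) becomes
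\[
\frac{\psi(z)}z=\frac12\sigma^2z+\mu+\int\Big(\frac1{s-z}-\frac s{1+s^2}\Big)m(\dd s),\qquad z\in\ii\RR\setminus\{0\}.
\]
The right-hand side is holomorphic off the support of $m$ and commutes with complex conjugation. Its imaginary part is positive for $\im z>0$, since $\sigma$ and $m$ do not both vanish. Under (i) the support of $m$ has no finite accumulation point, so this function is meromorphic and (ii) holds. Under (ii) it agrees with the extension of $\psi(z)/z$ in both open half-planes, which gives (vi).

\medskip
\noindent{\it (vi)$\Rightarrow$(iv), for all $q$.} Add $-q/z\in\pick$ to $\psi(z)/z$ and use (\ref{criterion}).

\medskip
\noindent{\it (iv)$\Rightarrow$(i)} Apply Lemma \ref{lem_fractions} to $(\psi(z)-q)/z$, for which $m_0=q$. Using (\ref{exp_transform}) we find
\[
\psi(z)=bz+cz^2+\sum_p\frac{m_pz^2}{p(p-z)}=bz+cz^2+\int_\RR\big(e^{zx}-1-zx\big)\sum_pm_p\ex_p(\dd x),
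\]
where $p$ runs over the poles of $\psi$. The measure $\sum_pm_p\ex_p$ has second moment $2\sum_pm_pp^{-2}<\infty$. By the uniqueness of the L\'evy-Khintchine representation it equals $\Pi$.

\medskip
\noindent{\it (vi)$\Rightarrow$(\ref{WH}), (v) and (iii), for all $q$.} This is the main step. We know that (iv) holds at every rate $r>0$. The poles of $\phi_r$ are the roots of $\psi(s)=r$, so Lemma \ref{lem_tails} gives
\begin{equation}\label{resolvent}
\PP(X_{\ee(r)}\in\dd x)=\sum_{s:\ \psi(s)=r}\frac r{s\psi'(s)}\,\ex_s(\dd x),\qquad x\ne0,
\end{equation}
with real $s$ and positive weights. As $r$ is arbitrary, $\psi'(s)>0$ whenever $s>0$ and $0<\psi(s)<\infty$.

Fix $q>0$ and consider the open set $A=\{s>0:\ q<\psi(s)<\infty\}$. Since $\psi(0)=0$, each finite endpoint of a component of $A$ is a positive root or pole of $q-\psi$, and these have no finite accumulation point. On each component $\psi$ is increasing. Hence the left endpoint is a root, and the right endpoint is a pole or $+\infty$. So the components $(\zeta_n,\rho_n)$ form an interlacing sequence.

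Let $z<0$. Insert (\ref{resolvent}) into (\ref{Spitzer}), and substitute $r=\psi(s)$ on each component of $A$. All terms have the same sign, so Tonelli's theorem gives
\begin{equation}\label{averaging}
\ln\EE\big[e^{z\xsup_{\ee(q)}}\big]
=\int_q^\infty\sum_{s>0:\ \psi(s)=r}\frac z{s(s-z)}\,\frac{\dd r}{\psi'(s)}
=\int_A\frac{z\,\dd s}{s(s-z)}=\ln\Phi(z).
\end{equation}
By analyticity and continuity, the first formula in (\ref{WH}) holds for $\re z\le0$. The second follows by applying the same argument to $-X$, which also satisfies (vi). Multiplying the two factors gives $\phi_q(z)=\Phi(z)\hat\Phi(-z)$ on $\ii\RR$, and hence on $\CC$, which is (v). Lemma \ref{lem_product}, with one sequence empty, shows that $z\Phi(z)$ and $z\hat\Phi(z)$ are in $\pick$. Now Lemma \ref{lem_tails} gives (iii).

\medskip
\noindent{\it (v)$\Rightarrow$(iv)} We have $z\phi_q(z)=z\Phi(z)\hat\Phi(-z)\in\pick$ by Lemma \ref{lem_product}, so (\ref{criterion}) applies.

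\medskip
\noindent{\it (iii)$\Rightarrow$(iv)} Let $\PP(\xsup_{\ee(q)}>x)=\sum_na_ne^{-b_nx}$. Conditioning on the independent copy of the infimum, we obtain
\[
\PP(X_{\ee(q)}>x)=\sum_na_n\EE\big[e^{b_n\xinf_{\ee(q)}}\big]e^{-b_nx},\qquad x>0.
\]
The other tail is handled by passing to $-X$.

\medskip
Thus any of (iii), (iv), (v) for one $q$ implies (i), and (i) implies all three for every $q$. The exponents in (i) were found above to come from the poles of $\psi$. By Lemma \ref{lem_tails}, those in (iii) and (iv) come from the poles of $\Phi$, $\hat\Phi$ and $\phi_q$.
\end{proof}

Formula (\ref{WH}) is part (i) of \cite[Theorem 2]{KKP}, and the remaining parts of that theorem can now be read off. Let $\tau_x^+$ be the first passage time above $x$. Zero is irregular for $(0,\infty)$ if $\PP(\tau_0^+>0)>0$, and $X$ creeps upwards if $\PP(\tau_x^+<\infty,\,X_{\tau_x^+}=x)>0$ for some $x>0$.

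\begin{theorem}[Further properties]\label{thm_properties}
Let $X$ be meromorphic and not compound Poisson, with infinitely many poles on each half-line, and let $q>0$.
\begin{itemize}
\item[(i)] For $x\ge0$ we have $\PP(\xsup_{\ee(q)}\in\dd x)=a_0\delta_0(\dd x)+\sum_{n\ge1}a_n\zeta_ne^{-\zeta_nx}\dd x$, where
\[
a_0=\prod_{k\ge1}\frac{\zeta_k}{\rho_k},\qquad a_n=\Big(1-\frac{\zeta_n}{\rho_n}\Big)\prod_{k\ne n}\frac{1-\zeta_n/\rho_k}{1-\zeta_n/\zeta_k}.
\]
\item[(ii)] Zero is irregular for $(0,\infty)$ exactly when $a_0>0$.
\item[(iii)] $X$ creeps upwards exactly when $b_0:=\zeta_1^{-1}\prod_{k\ge1}(\rho_k/\zeta_{k+1})>0$.
\item[(iv)] $X_{\ee(q)}$ has density $q\sum_ne^{-\zeta_nx}/\psi'(\zeta_n)$ for $x>0$, and $-q\sum_ne^{\hat\zeta_nx}/\psi'(-\hat\zeta_n)$ for $x<0$.
\end{itemize}
Statements \textnormal{(i)--(iii)} hold for $-X$ with $\hat\zeta_n,\hat\rho_n$ in place of $\zeta_n,\rho_n$.
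\end{theorem}

\begin{proof}
Lemma \ref{lem_tails} gives (i) with $a_n=\lim_{z\to\zeta_n}(1-z/\zeta_n)\Phi(z)$, while $a_0=\Phi(-\infty)=\exp(-\int_A\dd s/s)$ by monotone convergence in (\ref{Phi_integral}). Part (ii) follows from $a_0=\PP(\tau_0^+\ge\ee(q))$.

A L\'evy process creeps upwards if and only if its ascending ladder height process has positive drift \cite[Theorem VI.19]{Bertoin}. This drift is a positive multiple of $\lim_{z\to-\infty}1/(|z|\Phi(z))$. Put $B=\bigcup_n(\rho_n,\zeta_{n+1})$. Comparing (\ref{Phi_integral}) with the same formula for the single interval $(\zeta_1,\infty)$, we get
\[
\frac1{(1-z/\zeta_1)\Phi(z)}=\exp\int_B\frac{z\,\dd s}{s(s-z)}\longrightarrow\exp\Big(-\int_B\frac{\dd s}s\Big)=\zeta_1b_0,\qquad z\to-\infty,
\]
which proves (iii).

Part (iv) is (\ref{resolvent}), once we know that $\PP(X_t=0)=0$ for $t>0$. If $\sigma\ne0$ or $\Pi$ is infinite, then $X_t$ has no atoms \cite[Theorem 27.4]{Sato}. Otherwise $X$ has non-zero drift $d$ and, as $\Pi$ has a density, the only atom of $X_t$ is at $td$.
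\end{proof}

\section{Ladder processes}\label{sec_ladder}

Suppose that $X$ is not compound Poisson, and let $\kappa(q,z)$ be the Laplace exponent of its ascending ladder process, normalized by $\kappa(1,0)=1$. For $q>0$ and $z\ge0$ it is given by (see \cite[Chapter VI]{Bertoin})
\begin{equation}\label{kappa}
\kappa(q,z)=\frac{\kappa(q,0)}{\EE[e^{-z\xsup_{\ee(q)}}]},\qquad
\ln\kappa(q,0)=\int_0^\infty(e^{-t}-e^{-qt})\PP(X_t>0)\frac{\dd t}t .
\end{equation}
In \cite{KKP} the next formula is obtained for the $\beta$-, $\theta$-, hyper-exponential and hypergeometric families, from an integral representation of $\kappa$ and the asymptotics of the roots. Averaging over a bounded range of rates proves it without these restrictions. We now display the dependence of the roots on $q$.

\begin{theorem}
If $X$ is meromorphic and not compound Poisson, then for $q>0$ and $z\ge0$,
\[
\kappa(q,z)=\prod_n\frac{\zeta_n(q)}{\zeta_n(1)}\ \prod_n\frac{1+z/\zeta_n(q)}{1+z/\rho_n}.
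\]
\end{theorem}

\begin{proof}
Let $0<q_1<q_2$. The increasing function $\psi$ maps each interval $(\zeta_n(q_1),\rho_n)$ onto $(q_1,\infty)$. This is clear when $\rho_n$ is a pole. When $\rho_n=\infty$ it holds because $\psi(s)/s$ is positive and, by (\ref{fractions}), non-decreasing on that interval. So the $n$-th interval contains $\zeta_n(q_2)$, and (\ref{kappa}), (\ref{resolvent}) and the substitution $r=\psi(s)$ give
\[
\ln\frac{\kappa(q_2,0)}{\kappa(q_1,0)}=\int_{q_1}^{q_2}\PP(X_{\ee(r)}>0)\frac{\dd r}r
=\sum_n\int_{\zeta_n(q_1)}^{\zeta_n(q_2)}\frac{\dd s}s=\sum_n\ln\frac{\zeta_n(q_2)}{\zeta_n(q_1)}.
\]
Take $\{q_1,q_2\}=\{1,q\}$ and combine the result with (\ref{WH}) and (\ref{kappa}).
\end{proof}

\end{document}
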